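# A short proof of the integration by parts formulae for Bessel bridges of dimension below three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elad Altman proved integration by parts formulae for Bessel bridges of dimension $\delta\in(0,3)$ and general test functionals, in three theorems covering $\delta>1$, $\delta=1$ and $\delta<1$. We give one short proof of all three that uses no earlier integration by parts formula for Bessel bridges. All the Taylor estimates follow from a single tail bound by taking finite differences. For $\delta<1$, the proof also removes the assumption that the test functional has a Lipschitz derivative.

## 1. Introduction

### Statement

Let $H=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and let $\|\cdot\|_1$ be the $L^1$ norm. Under $P^\delta$, with expectation $E^\delta$, let $X$ be a $\delta$-dimensional Bessel bridge from $0$ to $0$ on $[0,1]$. For $0<r<1$, the density of $X_r$ is $b^{\delta-1}\gamma_r(b^2)$, where

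$$
\gamma_r(x)=\frac{c_\delta}{(r(1-r))^{\delta/2}}\exp\Big(-\frac{x}{2r(1-r)}\Big),\qquad c_\delta=\frac{2^{1-\delta/2}}{\Gamma(\delta/2)}.
$$

As in [1, 2], put

$$
\Sigma_r^\delta(\Phi\,|\,b)=\gamma_r(b^2)\,E^\delta[\Phi(X)\mid X_r=b],\qquad \kappa=\frac{(\delta-1)(\delta-3)}4 .
$$

For a function $S$ on $[0,\infty)$, define

$$
\Lambda_\delta(S)=
\begin{cases}
-\kappa\displaystyle\int_0^\infty b^{\delta-4}\big(S(b)-S(0)\big)\,db, & 1<\delta<3,\\[2mm]
\frac14 S''(0), & \delta=1,\\[1mm]
-\kappa\displaystyle\int_0^\infty b^{\delta-4}\big(S(b)-S(0)-\tfrac{b^2}2S''(0)\big)\,db, & 0<\delta<1.
\end{cases}
$$

Set $k=1$ if $\delta>1$ and $k=2$ if $\delta\le1$. Call $\Phi\in C^1(H)$ **$L$-admissible** if, for all nonnegative $X,X'\in H$,

$$
|\Phi(X)|\le L,\qquad \|\nabla\Phi(X)\|\le L(1+\|X\|),\qquad |\Phi(X)-\Phi(X')|\le L\|X^2-X'^2\|_1^{k/2}.
$$

**Theorem.** *Let $\delta\in(0,3)$ and $h\in C_c^2(0,1)$, and let $\Phi$ be $L$-admissible for some $L$. Then*

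$$
E^\delta[\partial_h\Phi(X)]+E^\delta[\langle h'',X\rangle\Phi(X)]=\int_0^1h(r)\,\Lambda_\delta\big(\Sigma_r^\delta(\Phi\,|\,\cdot)\big)\,dr. \tag{1}
$$

*All integrals converge absolutely. If $\delta\le1$, then $\Sigma^\delta_r(\Phi\,|\,\cdot)$ is twice differentiable at $0$ for every $r\in(0,1)$, and its first derivative vanishes there.*

### Previous results

Zambotti proved integration by parts formulae for $\delta\ge3$ [11, 12]. For $\delta=1$, formulae of a different form were obtained by Gaussian methods by Zambotti [13] and by Grothaus and Voßhall [5]. Elad Altman and Zambotti [2] found (1) and proved it for the functionals $\exp(-\int X^2\,dm)$, with $m$ a finite measure. Elad Altman treated linear functionals in [3] and other boundary values in [4].

For general functionals, the best results I know are Theorems 1.3, 1.6 and 1.8 of Elad Altman [1], and I know of no other proof of them. They give (1) in the following cases:

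- **(a)** $1<\delta<3$ and $\Phi\in C_b^1(H)$.
- **(b)** $\delta=1$ and $\Phi(X)=\Psi(X^2)$, with $\Psi\in C_b^1(L^1(0,1))$.
- **(c)** $0<\delta<1$ and $\Phi(X)=\Psi(X^2)$, with $\Psi\in C_b^1(L^1(0,1))$ and $D\Psi$ Lipschitz.

Here $C_b^1$ means bounded and $C^1$ with bounded derivative. (The remainder printed as $\mathcal T^{-2}_b$ in [1, Theorem 1.8] is to be read as $\mathcal T^{2}_b$, as in [2] and above. Otherwise the integral diverges for $\Phi=1$.)

The Theorem contains all three cases. In (a), $\|X-X'\|^2\le\|X^2-X'^2\|_1$ for $X,X'\ge0$, so $\Phi$ is admissible. In (b) and (c), $\Psi$ is Lipschitz and $\partial_v\Phi(X)=2D\Psi(X^2)(Xv)$, so again $\Phi$ is admissible.

### What is new

The outline is that of [1]: start from exponential functionals, control Taylor remainders using additivity, and approximate. There are two simplifications.

1. **One tail bound gives all the estimates.** In [1], the zeroth-order estimate comes from a fractional moment computation. The second-order estimates come from a Lévy measure on path space and an integral formula, which itself needs a density argument. Here all of these are replaced by first and second differences and the tail bound of Lemma 3.

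2. **One approximating sequence suffices.** Our second-order estimate needs only a Lipschitz bound on $\Psi$, so second derivatives of the approximants never have to be controlled. Lemma 5 replaces the three notions of convergence, three density propositions, three- and fourfold iterated limits and Bernstein polynomial estimates of [1].

As a by-product, the hypothesis on $D\Psi$ in (c) is unnecessary. We do not address the question, left open in [1], whether all of $C_b^1(H)$ is allowed when $\delta\le1$.

Lemmas 1 and 2 are known [2, 7], and [1] takes them as input. We include short proofs so that the argument is complete.

### Classical facts used

**Additivity** ([7, 9]; see also [8, Ch. XI]). Take two independent squared Bessel bridges of the same length that end at $0$. If their dimensions are $\delta,\delta'\ge0$ and their starting points are $x,x'\ge0$, their sum is such a bridge of dimension $\delta+\delta'$ starting at $x+x'$.

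Given $X_r=\sqrt x$, the path $X^2$ consists of two independent squared Bessel bridges from $x$ to $0$, run leftwards and rightwards from $r$. This is the standard meaning of the conditioning for every $x\ge0$, and it also makes sense for $\delta=0$. Call the resulting law $Q^\delta_{r,x}$. It is Borel in $(r,x)$ by scaling. Additivity on each side of $r$ gives

$$
Q^\delta_{r,x}*Q^{\delta'}_{r,x'}=Q^{\delta+\delta'}_{r,x+x'}. \tag{2}
$$

**The Brownian bridge.** $P^1$ is the law of $|\beta|$, where $\beta$ is a Brownian bridge. For $g\in H_0^1(0,1)$ and Borel $f\ge0$, the Cameron–Martin formula states that

$$
\mathbb E f(\beta)=\mathbb E\Big[f(\beta+g)\exp\Big(-\int_0^1 g'\,d\beta-\tfrac12\|g'\|^2\Big)\Big].
$$

**Weierstrass's theorem in $C^1$** [10, Ch. 1]. A function that is $C^1$ near $[0,1]^n$ can be approximated by polynomials, uniformly on the cube together with its first derivatives.

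## 2. Exponential functionals

Let $\theta\ge0$ be a step function and put $e_\theta(X)=\exp(-\frac12\langle\theta,X^2\rangle)$. Let $\psi,\varphi$ be $C^1$ solutions of $f''=\theta f$, positive on $(0,1)$, with $\psi(0)=\varphi(1)=0$. Normalise their constant Wronskian so that $\psi'\varphi-\psi\varphi'=1$, and set $w=\sqrt{\psi\varphi}$.

The function $v=\psi\varphi$ satisfies $v''=2\theta v+2\psi'\varphi'$ and $v'^2=1+4v\psi'\varphi'$. Hence $w$ solves the Ermakov–Pinney equation [6]:

$$
w''=\frac{2vv''-v'^2}{4w^3}=\theta w-\frac1{4w^3}. \tag{3}
$$

**Lemma 1.** *For $\delta>0$ there is $K>0$, independent of $r$ and $b$, such that*

$$
\Sigma_r^\delta(e_\theta\,|\,b)=K\,w(r)^{-\delta}\exp\Big(-\frac{b^2}{2w(r)^2}\Big).
$$

*Proof.* Fix $r$. By (2), the function $(\delta,x)\mapsto-\log\int e^{-\langle\theta,Y\rangle/2}\,Q^\delta_{r,x}(dY)$ is additive. It is also nonnegative, hence linear. Therefore

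$$
\Sigma_r^\delta(e_\theta\,|\,b)=c_\delta\,\alpha^\delta e^{-\eta b^2},
$$

where $\alpha,\eta$ depend only on $r$ and $\theta$. We identify them at $\delta=1$, where the left side is the density of $|\beta_r|$ under the measure $e_\theta(\beta)\,d\mathbb P$.

The Green function $g(s)=\psi(s\wedge r)\varphi(s\vee r)$ vanishes at $0$ and $1$, and $-g''+\theta g$ is the Dirac mass at $r$. Thus

$$
\int_0^1 g'\,d\beta+\langle\theta g,\beta\rangle=\beta_r,\qquad \|g'\|^2+\langle\theta g,g\rangle=w(r)^2.
$$

The Cameron–Martin formula for the shift $ag$, $a\in\mathbb R$, now gives

$$
m:=\mathbb E\,e_\theta(\beta)=\mathbb E\big[e_\theta(\beta)e^{-a\beta_r}\big]\,e^{-a^2w(r)^2/2}.
$$

So $\beta_r$ has law $N(0,w(r)^2)$ under $m^{-1}e_\theta(\beta)\,d\mathbb P$. Hence $\alpha=m/w(r)$ and $\eta=1/(2w(r)^2)$, and $K=c_\delta m^\delta$. ∎

**Lemma 2.** *Formula (1) holds for $\Phi=e_\theta$.*

*Proof.* Let $J=\int_0^\infty b^\delta e^{-b^2/2}\,db$. We first check that $\Lambda_\delta(e^{-b^2/2})=-J/4$. For $\delta=1$ both sides equal $-1/4$. Otherwise, two integrations by parts give

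$$
-4\Lambda_\delta(e^{-b^2/2})=(\delta-1)\int_0^\infty b^{\delta-2}\big(e^{-b^2/2}-\mathbf 1_{\{\delta<1\}}\big)\,db=J.
$$

By Lemma 1 and scaling in $b$,

$$
\Lambda_\delta\big(\Sigma_r^\delta(e_\theta\,|\,\cdot)\big)=-\frac{KJ}{4w(r)^3},\qquad
E^\delta[X_r\,e_\theta(X)]=\int_0^\infty b^\delta\,\Sigma^\delta_r(e_\theta\,|\,b)\,db=KJ\,w(r).
$$

Since $\partial_he_\theta(X)=-\langle\theta h,X\rangle e_\theta(X)$, the left side of (1) is

$$
KJ\int_0^1(h''-\theta h)\,w=KJ\int_0^1h\,(w''-\theta w).
$$

By (3), this equals the right side. ∎

## 3. A tail bound and the Taylor estimates

**Lemma 3.** *If $Z$ has law $Q^0_{r,x}$ and $\rho=\|Z\|_1^{1/2}$, then $\mathbb P(\rho>t)\le 3x/t$ for all $t>0$.*

*Proof.* Take $\theta\equiv\lambda^2$ with $\lambda>0$. Then $\psi(s)$ and $\varphi(s)$ are multiples of $\sinh(\lambda s)$ and $\sinh(\lambda(1-s))$. Since $\coth u=1+2/(e^{2u}-1)\le1+1/u$,

$$
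\frac1{w(r)^2}=\frac{\psi'(r)}{\psi(r)}-\frac{\varphi'(r)}{\varphi(r)}
=\lambda\coth(\lambda r)+\lambda\coth(\lambda(1-r))\le 2\lambda+\frac1{r(1-r)}.
$$

By (2) and Lemma 1,

$$
\mathbb E\,e^{-\lambda^2\rho^2/2}
=\frac{E^1[e_\theta\mid X_r=\sqrt x\,]}{E^1[e_\theta\mid X_r=0]}
=\exp\Big(-\frac x2\Big(\frac1{w(r)^2}-\frac1{r(1-r)}\Big)\Big)\ge 1-\lambda x.
$$

Take $\lambda=1/t$. Markov's inequality gives $(1-e^{-1/2})\,\mathbb P(\rho>t)\le x/t$, and $1-e^{-1/2}>1/3$. ∎

Put

$$
\omega(x)=\int_0^1\min(1,3x/t)\,dt .
$$

Then $\min(1,x)\le\omega(x)\le1$, and $\omega(x)=O(x\log(1/x))$ as $x\to0$.

**Lemma 4.** *Let $\Phi$ be $L$-admissible and put $F_r(x)=\Sigma_r^\delta(\Phi\,|\,\sqrt x)$. There is $C$, depending only on $\delta$ and $h$, such that for $r\in\operatorname{supp}h$ and $x\ge0$,*

$$
|F_r(x)-F_r(0)|\le CL\,\omega(x). \tag{4}
$$

*If $k=2$, then $F_r\in C^1[0,\infty)$ for every $r\in(0,1)$, and for $r\in\operatorname{supp}h$,*

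$$
|F_r'(0)|\le CL,\qquad |F_r(x)-F_r(0)-xF_r'(0)|\le CL\,x\,\omega(x). \tag{5}
$$

*Proof.* Write $\Psi(Y)=\Phi(\sqrt Y)$ and $G(y)=\int\Psi\,dQ^\delta_{r,y}$, so that $|G|\le L$ and $F_r=\gamma_rG$. Let $\Delta_xG(y)=G(y+x)-G(y)$. For nonnegative $Y$ and $Z$, admissibility gives

$$
|\Psi(Y+Z)-\Psi(Y)|\le 2L\min\big(1,\|Z\|_1^{1/2}\big)^k. \tag{6}
$$

Let $Y,Z,Z'$ be independent with laws $Q^\delta_{r,y}$, $Q^0_{r,x}$, $Q^0_{r,\varepsilon}$. Put $\rho=\|Z\|_1^{1/2}$ and $\rho'=\|Z'\|_1^{1/2}$.

*First differences.* By (2), $\Delta_xG(y)=\mathbb E[\Psi(Y+Z)-\Psi(Y)]$. So (6) and Lemma 3 give, for both values of $k$,

$$
|\Delta_xG(y)|\le2L\int_0^1\mathbb P(\rho>t)\,dt\le 2L\,\omega(x). \tag{7}
$$

For $k=2$ they also give

$$
|\Delta_\varepsilon G(y)|\le 2L\int_0^12t\,\mathbb P(\rho'>t)\,dt\le 12L\varepsilon .
$$

*Second differences, for $k=2$.* By (2),

$$
\Delta_x\Delta_\varepsilon G(y)=\mathbb E\big[\Psi(Y+Z+Z')-\Psi(Y+Z)-\Psi(Y+Z')+\Psi(Y)\big].
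$$

The four terms can be grouped as two increments by $Z$, or as two increments by $Z'$. By (6), the bracket is therefore at most $4L\min(1,\rho,\rho')^2$ in absolute value. Independence and Lemma 3 give

$$
|\Delta_x\Delta_\varepsilon G(y)|\le4L\int_0^12t\,\mathbb P(\rho'>t)\,\mathbb P(\rho>t)\,dt\le24L\,\varepsilon\,\omega(x).
$$

So the difference quotients $D_\varepsilon=\Delta_\varepsilon G/\varepsilon$ are bounded by $12L$ and share the modulus of continuity $24L\omega$. By Arzelà–Ascoli, they converge locally uniformly to a continuous function $D$ along some sequence $\varepsilon\to0$. Since $G$ is continuous, $\int_0^xD_\varepsilon\to G(x)-G(0)$. Hence $G\in C^1[0,\infty)$ with $G'=D$, and

$$
|G'|\le12L,\qquad |G'(x)-G'(0)|\le24L\,\omega(x). \tag{8}
$$

*The factor $\gamma_r$.* The functions $\gamma_r$ and $\gamma_r'$ are bounded and Lipschitz, uniformly in $r\in\operatorname{supp}h$. So their increments over a distance $x$ are $O(\omega(x))$, and (4) follows from (7). For $k=2$, apply (7) and (8) to $F_r'=\gamma_r'G+\gamma_rG'$. This gives $|F_r'(0)|\le CL$ and $|F_r'(x)-F_r'(0)|\le CL\omega(x)$. Since $\omega$ is nondecreasing, integration gives (5). ∎

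## 4. One approximating sequence

**Lemma 5.** *Let $\Phi$ be $L$-admissible. There are $(2L+2)$-admissible functionals $\Phi_n$, each a finite linear combination of the $e_\theta$, such that $\Phi_n(X)\to\Phi(X)$ for every nonnegative $X\in C[0,1]$. If also $X>0$ almost everywhere, then $\partial_h\Phi_n(X)\to\partial_h\Phi(X)$.*

*Proof.* Divide $[0,1]$ into intervals $I_1,\dots,I_n$ of length $1/n$. Let $\pi_n$ replace a function by its average on each $I_i$. Define

$$
\tau_n(y)=\tfrac1n+n(1-e^{-y/n}),\qquad A_n(X)=\sqrt{\tau_n\big(\pi_n(X^2)\big)} .
$$

For $y\ge0$ we have $0<\tau_n'(y)\le1$ and $y\tau_n'(y)\le\tau_n(y)\le1+y$. Hence

$$
\|A_n(X)\|\le1+\|X\|,\qquad \|A_n(X)^2-A_n(X')^2\|_1\le\|X^2-X'^2\|_1.
$$

The map $A_n:H\to H$ is $C^1$. Using $(\pi_n(Xv))^2\le\pi_n(X^2)\,\pi_n(v^2)$, we get

$$
DA_n(X)v=\frac{\tau_n'(\pi_n(X^2))\,\pi_n(Xv)}{A_n(X)},\qquad |DA_n(X)v|^2\le\pi_n(v^2). \tag{9}
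$$

Thus $DA_n(X)$ has operator norm at most $1$, and $\Phi\circ A_n$ is $2L$-admissible.

If $X\ge0$ is continuous, then $A_n(X)\to X$ uniformly. If also $X>0$ a.e., then (9) shows that $DA_n(X)h\to h$ a.e. with the bound $\|h\|_\infty$, hence in $H$. Since $\Phi$ is $C^1$, the functionals $\Phi\circ A_n$ have both convergence properties.

Now put $z_i(X)=\exp(-\int_{I_i}X^2)\in(0,1]$. Then $\Phi(A_n(X))=f_n(z(X))$, where

$$
f_n(z)=\Phi\Big(\sum_{i=1}^n\sqrt{\tfrac1n+n(1-z_i)}\;\mathbf 1_{I_i}\Big)
$$

is $C^1$ near $[0,1]^n$. Choose a polynomial $p_n$ such that $p_n-f_n$ and its first partial derivatives are bounded by $1/n$ on the cube. Set $\Phi_n(X)=p_n(z(X))$. Every monomial in the $z_i(X)$ is some $e_\theta$.

The error $q_n=\Phi_n-\Phi\circ A_n$ satisfies

$$
|q_n|\le\frac1n,\qquad \|\nabla q_n(X)\|\le\frac2n\|X\|,\qquad |q_n(X)-q_n(X')|\le\frac1n\min\big(2,\|X^2-X'^2\|_1\big).
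$$

Since $\min(2,d)\le2d^{k/2}$ for $k=1,2$, the error is $(2/n)$-admissible. The lemma follows. ∎

## 5. Proof of the Theorem

*The right side of (1) is well defined.* Let $S(b)=\Sigma_r^\delta(\Phi\,|\,b)=F_r(b^2)$. If $\delta\le1$, then $S'(b)=2bF_r'(b^2)$ by Lemma 4, so $S'(0)=0$ and $S''(0)=2F_r'(0)$.

Let $r\in\operatorname{supp}h$. For $\delta=1$, (5) gives $|\Lambda_1(S)|\le CL$. In the other cases, (4) and (5) bound the integrand defining $\Lambda_\delta(S)$ by

$$
CL\,b^{\delta-4}\omega(b^2)\quad(1<\delta<3),\qquad\qquad CL\,b^{\delta-2}\omega(b^2)\quad(0<\delta<1).
$$

Both bounds are integrable on $(0,\infty)$, because $\omega(b^2)=O(b^2\log(1/b))$ at $0$ and $\omega\le1$. All these bounds depend on $\Phi$ only through $L$.

*Passage to the limit.* Take $\Phi_n$ from Lemma 5. By Lemma 2 and linearity, (1) holds for each $\Phi_n$.

Each $X_r$ has a density, so by Fubini's theorem, $P^\delta$-almost every path is positive a.e. Also $E^\delta\|X\|^2=\delta/6<\infty$. By Lemma 5 and dominated convergence, the left side of (1) for $\Phi_n$ converges to that for $\Phi$.

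For the right side, put $F_{n,r}(x)=\Sigma_r^\delta(\Phi_n\,|\,\sqrt x)$. Bounded convergence gives $F_{n,r}(x)\to F_r(x)$ for all $r$ and $x$. If $\delta\le1$ and $r\in\operatorname{supp}h$, apply (5) to $\Phi_n$ and to $\Phi$ and divide by $x$. This gives

$$
\limsup_{n\to\infty}|F_{n,r}'(0)-F_r'(0)|\le C(3L+2)\,\omega(x)\qquad\text{for every }x>0.
$$

Letting $x\to0$ shows that $F_{n,r}'(0)\to F_r'(0)$. So in all three cases the integrands on the right side of (1) converge pointwise. They obey the bounds above with $2L+2$ in place of $L$, and dominated convergence gives (1) for $\Phi$. ∎
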